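\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\title{Two Primes and Five Fibonacci or Lucas Summands:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Shen and Xu that every sufficiently
large integer is a sum of two primes, $u$ Fibonacci numbers and $5-u$ Lucas
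numbers, for $1\le u\le4$. One argument treats all four compositions, and it
also covers $u=0$ and $u=5$.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 11P32;
Secondary 11B39, 11L20.\par
\noindent\textbf{Keywords.} Goldbach--Linnik problem, Fibonacci numbers, Lucas
numbers, circle method, geometry of numbers.

\section{Introduction}
The Fibonacci and Lucas numbers are the solutions of $U_{n+2}=U_{n+1}+U_n$ given by
\[
 F_n=\frac{\phi^n-\psi^n}{\sqrt5},\qquad L_n=\phi^n+\psi^n,\qquad
 \phi=\frac{1+\sqrt5}2,\quad\psi=\frac{1-\sqrt5}2.
\]
Summands in a representation need not be distinct.

Linnik~\cite{Linnik} showed that every large even integer is a sum of two primes
and boundedly many powers of two. The modern form of his method is due to
Gallagher~\cite{Ga75}, Heath-Brown and Puchta~\cite{HBP}, and Pintz and
Ruzsa~\cite{PR}. Sun~\cite{Sun} adapted it to recurrence sequences and proved that
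two primes together with six Fibonacci numbers, or seven Lucas numbers, or three
of each, represent all large integers. The closest earlier result is the
following.

\begin{theorem}[Shen--Xu {\cite[Theorem 1.2]{SX}}]\label{thm:SX}
There is an $N_0$ such that, for all integers $N\ge N_0$ and $u\in\{1,2,3,4\}$,
\begin{equation}\label{eq:repr}
 N=p_1+p_2+\sum_{i=1}^{u}F_{r_i}+\sum_{j=1}^{5-u}L_{s_j}
\end{equation}
is solvable in primes $p_1,p_2$ and positive integers $r_i,s_j$.
\end{theorem}

We reprove this theorem. The two unmixed compositions, which are left open
in~\cite{SX}, require no extra work.

\begin{theorem}\label{thm:main}
The conclusion of Theorem~\ref{thm:SX} holds for every $u\in\{0,1,2,3,4,5\}$.
\end{theorem}

As in the earlier papers, two of the five recurrence sums enter a mean square
that is bounded by the sieve. The other three are bounded pointwise outside an
exceptional set. We change this scheme in two places.

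First, Proposition~\ref{prop:small} shows that an exceptional set of measure
$N^{-1/2-\eta}$ is negligible, provided that it is not concentrated on the cosets
of finite subgroups of $\R/\Z$. The exponent $1/2$ is the one obtained from the
generalized Riemann hypothesis in~\cite{HBP,PR}. It also corresponds to the
fourth-moment bound that Li and Liu~\cite{LL4} deduce from a zero-free half-plane.
We use no such half-plane. Our proof rests on Vaughan's identity and a count of
lattice points in a box. The division of that count according to whether the
points lie on a line or in a plane is borrowed from Maynard's work on primes with
restricted digits~\cite{Maynard}.

Second, the recurrence forces the mean $z$ of the numbers $\exp(2\pi iU_n\alpha)$
to satisfy
\[
 |z|+\bigl|z-|z|\bigr|\le1+o(1)
\]
for every $\alpha$. Large values of $z$ therefore lie near the positive real axis,
and we gain by replacing $z^3$ with a cubic polynomial that has a negative
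coefficient. Signed weights that exploit the argument of the sparse sum were
introduced for powers of two by Li and Liu~\cite{LL6}. We also subtract from the
von Mangoldt function the approximation used by Heath-Brown~\cite{HB} and
Goldston~\cite{Goldston}, which takes the place of a major-arc analysis.

These changes remove the explicit formulas of Pintz and Pintz--Ruzsa, the
exceptional conductors, the pointwise bounds of Maynard--Pandey--Radziwi\l\l\ and
Kumchev, and the fourth-moment estimate, all of which are needed in~\cite{SX}.
The $34$ vectors of length $377$ and the polynomial certificates of that paper are
replaced by one vector with $33$ entries and two inequalities for a cubic. These
can be checked by hand. Its local convolutions and its enumeration of Lucas
periods are not needed. We quote two numerical results, both from propositions
that are also quoted in~\cite{SX}: the sieve bound for prime pairs
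(Lemma~\ref{lem:JT}), and Sun's computer-assisted bound for means of the singular
series (Lemma~\ref{lem:Sun}).

Section~\ref{sec:defs} states the estimates, Section~\ref{sec:main} deduces the
theorem from them, and Section~\ref{sec:proofs} proves them. The vector is printed
in Appendix~\ref{app:cert}.

\section{Notation and the main estimates}\label{sec:defs}
\subsection{Recurrence sums and the weight}
Put $e(t)=\exp(2\pi it)$ and $\T=\R/\Z$, and let $\|t\|$ be the distance from $t$
to $\Z$. The symbols $\mu,\varphi,\Lambda,\tau$ denote the M\"obius, Euler, von
Mangoldt and divisor functions, and $c_q(n)=\sum_{(a,q)=1}e(an/q)$ is Ramanujan's
sum. Throughout, $N$ is sufficiently large and $\LL=\log N$. Let
\[
 \mathcal J=\{j\ge10:L_j\le N/\LL\},\qquad J=|\mathcal J|\sim\LL/\log\phi,
\]
and define
\[
 f(\alpha)=\frac1J\sum_{j\in\mathcal J}e(F_j\alpha),\qquad
 l(\alpha)=\frac1J\sum_{j\in\mathcal J}e(L_j\alpha).
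\]
The letter $g$ stands for either sum, and $U_j$ for the corresponding sequence. Set
\[
 \lambda=0.693,\qquad
 P(z)=\frac{(5z-1)^3+2}{66}=\frac{125z^3-75z^2+15z+1}{66},
\]
so that $P(1)=1$. Our weight is
\[
 W(\alpha)=h_1(\alpha)h_2(\alpha)P(g(\alpha))=\sum_Rw_Re(R\alpha),
\]
with the following choices:
\[
\begin{array}{c|cccccc}
 u&0&1&2&3&4&5\\\hline
 h_1,h_2&l,l&f,l&f,f&l,l&f,l&f,f\\
 g&l&l&l&f&f&f
\end{array}
\]
The $w_R$ are real, they vanish unless $0<R\le5N/\LL$, and $\sum_R|w_R|<4$.

\begin{lemma}\label{lem:cubic}
For every $\alpha$ we have $|P(g(\alpha))-g(\alpha)^3|\le0.27$. If
$|g(\alpha)|\le\lambda$, then also $|P(g(\alpha))|\le0.26$.
\end{lemma}

\subsection{The main term and quadratic estimates}
For an integer $m\ne0$, the singular series is
\[
 \Sg(m)=\sum_{q\ge1}\frac{\mu(q)^2c_q(m)}{\varphi(q)^2}
 =\prod_p\Bigl(1+\frac{c_p(m)}{(p-1)^2}\Bigr)
 =2C_2\mathbf 1_{2\mid m}\prod_{p\mid m,\ p>2}\frac{p-1}{p-2},
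\]
where $C_2=\prod_{p>2}(1-(p-1)^{-2})=0.66016\ldots$. It is $O(\log\LL)$ for
$|m|\le N$. Put
\[
 Y=N^{1/2}\exp(-\sqrt\LL),\qquad
 \Lambda^\sharp(n)=\sum_{q\le Y}\frac{\mu(q)}{\varphi(q)}c_q(n).
\]
Let $\Delta(n)=\Lambda(n)-\Lambda^\sharp(n)$ for $1\le n\le N$ and $\Delta(n)=0$
otherwise, and write
\[
 S(\alpha)=\sum_n\Delta(n)e(n\alpha),\qquad
 \mathcal G(m)=\sum_{n+n'=m}\Lambda(n)\Lambda(n').
\]

\begin{lemma}\label{lem:prime}
Uniformly for $1\le m\le N$,
\begin{equation}\label{eq:gold}
 \mathcal G(m)=m\Sg(m)+\int_\T S(\alpha)^2e(-m\alpha)\dd\alpha+o(N).
\end{equation}
Moreover, for $g=f$ and $g=l$,
\begin{equation}\label{eq:energy}
 \int_\T|Sg|^2\dd\alpha\le3.304N.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:local}
For each $u$ we have $\sum_Rw_R\Sg(N-R)\ge0.862$.
\end{lemma}

\subsection{Estimates for the exceptional set}
For a fixed $\eta>0$, call a measurable set $E=E_N\subseteq\T$ \emph{$\eta$-thin} if
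\begin{gather}
 \meas E\ll N^{-1/2-\eta},\label{eq:thin1}\\
 \#\{a\bmod q:a/q+\beta\in E\}\ll q^{1-\eta}\qquad(q\le\sqrt N,\ \beta\in\R),
 \label{eq:thin2}
\end{gather}
with implied constants independent of $N$, $q$ and $\beta$.

\begin{lemma}\label{lem:large}
The set $\{\alpha:|g(\alpha)|>\lambda\}$ is $\eta$-thin for some absolute $\eta>0$.
\end{lemma}

\begin{proposition}\label{prop:small}
If $E$ is $\eta$-thin, then $\int_E|S|^2\dd\alpha=o(N)$.
\end{proposition}

\section{Proof of the main result}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u$. By~\eqref{eq:gold} and the bound $R\le5N/\LL$,
\[
 \sum_Rw_R\mathcal G(N-R)=N\sum_Rw_R\Sg(N-R)
 +\int_\T S(\alpha)^2W(\alpha)e(-N\alpha)\dd\alpha+o(N).
\]
Since $|W|<4$, the set where $|g|>\lambda$ contributes $o(N)$ to the integral, by
Lemma~\ref{lem:large} and Proposition~\ref{prop:small}. Elsewhere
$|W|\le0.26|h_1h_2|$ by Lemma~\ref{lem:cubic}, and we apply Cauchy's inequality
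and~\eqref{eq:energy}. With Lemma~\ref{lem:local} this gives
\[
 \sum_Rw_R\mathcal G(N-R)\ge(0.862-0.26\cdot3.304-o(1))N=(0.00296-o(1))N.
\]
As $\mathcal G\ge0$, there is an $R$ with $w_R>0$ and $\mathcal G(N-R)\gg N$.
Proper prime powers contribute $O(N^{1/2}\LL^2)$ to $\mathcal G$, so $N-R$ is a sum
of two primes.

Because $w_R>0$, the frequency $R$ occurs in $h_1h_2g^3$, in $h_1h_2g$ or in
$h_1h_2$. In the first case $R$ is a sum of $u$ Fibonacci and $5-u$ Lucas numbers.
In the second, we reach this form by applying the splitting $U_j=U_{j-1}+U_{j-2}$
twice to the term from $g$. In the third, if $g$ is one of $h_1,h_2$, we split the
corresponding term three times. This leaves $u=2$ and $u=3$, where we use
\begin{align*}
 F_i+F_j&=F_i+F_{j-4}+L_{j-3}+L_{j-5}+L_{j-6},\\
 L_i+L_j&=F_{i+1}+F_{i-2}+F_{i-3}+L_{j-1}+L_{j-2}.
\end{align*}
These follow from $F_j=F_{j-4}+L_{j-2}$ and $L_i=F_{i+1}+F_{i-1}$. All indices
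remain positive, since the original ones are at least $10$.
\end{proof}

\section{Proofs of the estimates}\label{sec:proofs}
\subsection{Cited results}
Apart from textbook material, we use the next three lemmas.

\begin{lemma}[Johnston--Trudgian {\cite[Proposition 2]{JT}}, after
Lichtman~\cite{Lichtman}]\label{lem:JT}
Uniformly for even $h$ with $0<h<N$, the number of pairs of primes $p,p'\le N$ with
$p-p'=h$ is at most $(3.3907+o(1))\Sg(h)N/\LL^2$.
\end{lemma}

\begin{lemma}[Sun {\cite[Proposition 4.1]{Sun}}]\label{lem:Sun}
For $U=F$ and $U=L$,
\[
 \limsup_{n\to\infty}\frac1{n^2}\sum_{\substack{2\le i,j\le n\\i\ne j}}
 \Sg(U_i-U_j)<1.281.
\]
\end{lemma}
Sun's constants are $1.249$ for $F$ and $1.281$ for $L$. The third lemma is a weak
form of the prime number theorem for progressions in almost all short intervals.

\begin{lemma}[see Koukoulopoulos {\cite[Theorem 1.1]{Kou}}]\label{lem:short}
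Fix $A>0$. If $X\ge3$, $X^{1/3}\le H\le X$, $q\le(\log X)^A$ and $(b,q)=1$, then
\[
 \int_X^{2X}\Bigl|\sum_{\substack{x<n\le x+H\\n\equiv b\ (q)}}\Lambda(n)
 -\frac H{\varphi(q)}\Bigr|\dd x\ll\frac{HX}{(\log X)^A}.
\]
\end{lemma}

\subsection{The range of a recurrence sum}
\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
The numbers $z_j=e(U_j\alpha)$ satisfy $z_jz_{j+1}=z_{j+2}$ and
$\bar z_jz_{j+1}=z_{j-1}$. Hence, for complex $a,b$ of modulus one,
\[
 0\le\frac1J\sum_{j\in\mathcal J}(1+\re az_j)(1+\re bz_{j+1})
 =1+\re(ag)+(1+\re a)\re(bg)+O(1/J).
\]
Choose $b$ with $bg=-|g|$, and $a$ with $a(g-|g|)=-\bigl|g-|g|\bigr|$. Then
$|g|+\bigl|g-|g|\bigr|\le1+O(1/J)$. Thus, for a suitable constant $C>0$, the number
$g/(1+C/J)$ lies in
\[
 \mathcal D=\{re^{i\theta}:r\ge0,\ r(1+2|\sin(\theta/2)|)\le1\}.
\]
It suffices to prove both assertions, with strict inequality, for $z\in\mathcal D$
in place of $g$. By the maximum principle, only boundary points matter. On
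$\partial\mathcal D$ the modulus $r=|z|$ runs through $[1/3,1]$, and
$2\re z=r+2-1/r$. So, for $c\ge0$,
\begin{equation}\label{eq:dist}
 |z-c|^2=(r-c)^2+c(1-r)^2/r\qquad(z\in\partial\mathcal D),
\end{equation}
which is a convex function of $r$.

For the first assertion, write
\[
 66(P(z)-z^3)=z(z-1)(59z-16)-(z-1).
\]
By~\eqref{eq:dist}, we have $|z-1|\le4/3$ and $|z(z-1)|^2=r(1+r)(1-r)^2<0.45^2$,
the maximum being at $r=(\sqrt{17}-1)/8$. If $r\le0.8$, convexity gives
$|59z-16|\le107/3$. If $r\ge0.8$, it gives $|59z-16|\le43$, while $|z(z-1)|<0.3$.
In both cases $|P(z)-z^3|\le(16.05+4/3)/66<0.27$.

For the second assertion, put $x=\re(5z-1)$ and $y=|5z-1|^2=25r^2-1-2x$. Then
\[
 |66P(z)|^2=\Phi(x,y):=y^3+16x^3-12xy+4.
\]
Since $(66\cdot0.26)^2>294$, it is enough to show that $\Phi\le294$ on the boundary
of $\mathcal D\cap\{|z|\le\lambda\}$. On $\partial\mathcal D$ we have
$x=4+\frac52(r-1/r)$, which is increasing and concave in $r$, while $y$ is convex.
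To four decimal places:
\[
\begin{array}{c|rrrr}
 r&1/3&0.37&0.65&0.693\\\hline
 x&-2.6667&-1.8318&1.7788&2.1250\\
 y&7.1111&6.0860&6.0048&6.7562
\end{array}
\]
\begin{itemize}
\item For $1/3\le r\le0.37$, the convex function $y+1.2x=25r^2-1-0.8x$ is at most
$3.912$. As $x<0$, we get $\Phi\le\Psi(x):=\Phi(x,3.912-1.2x)$. The cubic $\Psi$ is
concave on $[-2.7,-1.8]$, with $\Psi(-2.4)<291.8$ and $-6<\Psi'(-2.4)<0$. Hence
$\Phi<293.6$.
\item For $0.37\le r\le0.65$, we have $y<6.09$, so $\Phi\le(y^{3/2}+2)^2<291$.
\item For $0.65\le r\le\lambda$, both $x$ and $y$ increase with $r$, and both partial
derivatives of $\Phi$ are positive. So $\Phi$ is at most its value $293.64\ldots$ at
$r=\lambda$.
\item On the arc $|z|=\lambda$ inside $\mathcal D$, the function
$\Phi(x,25\lambda^2-1-2x)$ has second derivative $24y+96x+48>0$. Its values at the
extreme values of $x$ are $293.64\ldots$ and $(2.465^3+2)^2<289$.\qedhere
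\end{itemize}
\end{proof}

\subsection{Prime correlations and the mean square}
Expanding the Ramanujan sums gives
\begin{equation}\label{eq:sharp}
 \Lambda^\sharp(n)=\sum_{d\mid n,\ d\le Y}\xi_d,\qquad
 \xi_d=d\mu(d)\sum_{q\le Y,\ d\mid q}\frac{\mu(q)^2}{\varphi(q)}\ll\LL^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
Put $\Sg(m;Y)=\sum_{q\le Y}\mu(q)^2c_q(m)/\varphi(q)^2$. We claim that, uniformly for
integers $m$ and intervals $I\subseteq[1,N]$, each of the sums
\[
 \sum_{n\in I}\Lambda(n)\Lambda^\sharp(n-m),\qquad
 \sum_{n\in I}\Lambda^\sharp(n)\Lambda^\sharp(n-m)
\]
equals $|I|\Sg(m;Y)+o(N)$. For the first, \eqref{eq:sharp} and the
Bombieri--Vinogradov theorem~\cite[Theorem 17.1]{IK} give $o(N)$ plus $|I|$ times
\[
 \sum_{(d,m)=1}\frac{\xi_d}{\varphi(d)}
 =\sum_{q\le Y}\frac{\mu(q)^2}{\varphi(q)}\prod_{p\mid q,\ p\nmid m}\frac{-1}{p-1}
 =\Sg(m;Y).
\]
By~\eqref{eq:sharp}, the second sum is $|I|$ times the mean of its periodic summand,
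up to $O(Y^2\LL^4)$. That mean is $\Sg(m;Y)$, by orthogonality of additive
characters. This proves the claim.

Since $|c_q(m)|\le(q,m)$, we have $\Sg(m;Y)=\Sg(m)+o(1)$ for $0<|m|\le N$. Also
$\Sg(0;Y)\sim\log Y\sim\LL/2$. As $\Lambda^\sharp$ is even, expanding
$\sum_n\Delta(n)\Delta(m-n)$ now gives~\eqref{eq:gold}. In the same way, for
$0\le h\le N/\LL$,
\[
 \sum_n\Delta(n)\Delta(n+h)=\sum_{n\le N-h}\Lambda(n)\Lambda(n+h)-(N-h)\Sg(h;Y)+o(N).
\]
For $h=0$ this is $(\frac12+o(1))N\LL$. For $h>0$ it is at most
$(2.3907+o(1))\Sg(h)N+o(N)$, by Lemma~\ref{lem:JT} if $h$ is even and trivially if
$h$ is odd. Expanding $|g|^2$ and using Lemma~\ref{lem:Sun}, we obtain
\[
 \frac1N\int_\T|Sg|^2\dd\alpha\le\tfrac12\log\phi+2.3907\cdot1.281+o(1)<3.304.\qedhere
\]
\end{proof}

\subsection{The average of the singular series}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
For squarefree $k$, let $\sigma_k$ be the measure on $\T$ with mass $\varphi(q)^{-2}$
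at each reduced fraction $a/q$ with $q\mid k$. Then
\[
 \Sg_k(m):=\int e(m\gamma)\dd\sigma_k(\gamma)
 =\prod_{p\mid k}\Bigl(1+\frac{c_p(m)}{(p-1)^2}\Bigr)\ge0.
\]
Take $k=\prod_{p\le\LL^2}p$. We have $\Sg_k(m)\ll\log\LL$ for all $m$, including
$m=0$. If $0<|m|\le N$, then $m$ has $O(\LL)$ prime factors, so
$\Sg(m)=\Sg_k(m)+o(1)$. It follows that
\[
 \sum_Rw_R\Sg(N-R)=\int W(\gamma)e(-N\gamma)\dd\sigma_k+o(1),
\]
and, by Lemma~\ref{lem:Sun}, that $\int|h_i|^2\dd\sigma_k\le1.281$. The points $0$ and
$1/2$ have mass one. Every third term of each sequence is even, so $f$ and $l$ take
the value $-1/3+o(1)$ at $1/2$. Hence
\begin{equation}\label{eq:rest}
 \int_{\T\setminus\{0,1/2\}}|h_1h_2|\dd\sigma_k\le1.281-\tfrac{10}9+o(1)<0.17.
\end{equation}

We compare $W$ with $V=h_1h_2g^3$, whose Fourier coefficients are nonnegative. Since
$\prod_{p>5}(1-(p-1)^{-2})=64C_2/45>0.9388$, we have $\Sg_k\ge0.9388\,\Sg_{30}$.
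Therefore
\[
 \int V(\gamma)e(-N\gamma)\dd(\sigma_k-\sigma_{30})\ge-0.0612\int|V|\dd\sigma_{30}.
\]
As $W(0)=V(0)=1$, we deduce that
\begin{equation}\label{eq:split}
 \int We(-N\gamma)\dd\sigma_k\ge0.9388
 -\int_{\gamma\ne0}\bigl(|W|+0.0612|V|\bigr)\dd\sigma_{30}
 -\int|W-V|\dd(\sigma_k-\sigma_{30}).
\end{equation}

We next check that $|g(a/q)|\le5/8+o(1)$ for reduced fractions with $q\mid30$ and
$q>2$. Suppose that $3\mid q$. The shift $j\mapsto j+60$ fixes $U_j$ modulo $10$ and
changes its sign modulo $3$. So the mean of $e(aU_j/q)$ and $e(aU_{j+60}/q)$ has
modulus $1/2$ unless $3\mid U_j$, which happens for one index in four. This gives
the bound $5/8$. Modulo $5$, the $F_j$ are equidistributed over all classes and the
$L_j$ over the nonzero classes, with periods $20$ and $4$. These periods are coprime
to the period $3$ modulo $2$. Hence $|g(a/q)|\le1/4+o(1)$ for $q=5,10$.

By Lemma~\ref{lem:cubic} and the inequality $0.26+0.0612(5/8)^3<0.275$, both
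integrands on the right of~\eqref{eq:split} are at most $0.275|h_1h_2|$ at every
point that carries mass. The point $1/2$ contributes at most
$\frac19(0.26+0.0612/27)+o(1)<0.0292$. By~\eqref{eq:rest}, the right side
of~\eqref{eq:split} is at least
\[
 0.9388-0.0292-0.275\cdot0.17=0.86285.\qedhere
\]
\end{proof}

\subsection{The large-value set is thin}
\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $E=\{|g|>\lambda\}$.

\emph{The measure.} We count zero relations by their carries, as
in~\cite[Section 7]{Sun}, and confine the carries to two strips, as in~\cite{SX}.
In the Taylor series of $e^{5x/8}$, bound all terms of degree at least four by
multiples of $x^2$. This gives
\[
 e^{5x/8}\le1+0.625x+0.2026x^2+0.0407x^3\qquad(|x|\le1).
\]
For $x=\cos t$, the coefficient of $e^{irt}$ on the right lies between $0$ and
$\omega_{|r|}$, where
\[
 (\omega_0,\omega_1,\omega_2,\omega_3)=(1.1013,\ 0.3278,\ 0.0507,\ 0.0051).
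\]
Consequently, for every real $\theta$,
\begin{equation}\label{eq:moment}
 \int_\T\exp\bigl(\tfrac58J\re(e^{-i\theta}g(\alpha))\bigr)\dd\alpha
 \le\sum_{\substack{|r_j|\le3\\\sum r_jU_j=0}}\ \prod_{j\in\mathcal J}\omega_{|r_j|}.
\end{equation}

Let a star denote conjugation in $\Z[\phi]$. For a relation counted on the right,
put $\zeta=\sum r_j\phi^j$. Then $\zeta=\pm\zeta^*$ and
$|\zeta^*|\le3\sum_{j\ge10}|\psi|^j<1$. Since $\zeta\zeta^*$ is an integer,
$\zeta=0$. The partial sums
\[
 \zeta_i=\sum_{j\ge i}r_j\phi^{j-i}=-\sum_{j<i}r_j\phi^{j-i}
\]
therefore satisfy $|\zeta_i|<3\phi$ and $|\zeta_i^*|<3\phi^2$. Also
$\zeta_i=\phi\zeta_{i+1}+r_i$. Writing $\zeta_i=a+b\phi$, we see that the relation is
a path of $J$ steps $(a,b)\mapsto(b+r,a+b)$ from $(0,0)$ to itself inside
\[
 \mathcal S=\{(a,b)\in\Z^2:|a+b\phi|<3\phi,\ |a+b\psi|<3\phi^2\}.
\]
Appendix~\ref{app:cert} gives a function $v$, positive on $\mathcal S$ and zero
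elsewhere, such that
\begin{equation}\label{eq:cert}
 \sum_{|r|\le3}\omega_{|r|}\,v(b+r,a+b)\le1.212\,v(a,b)\qquad((a,b)\in\mathcal S).
\end{equation}
Iterating this from $(0,0)$ bounds the right side of~\eqref{eq:moment} by $1.212^J$.
On $E$ we have $\re(e^{-i\theta}g)>0.6929$ for some $\theta$ in a fixed finite set.
Since
\[
 \tfrac58(0.6929)-\log1.212>0.2407>\tfrac12\log\phi=0.24060\ldots,
\]
Markov's inequality proves~\eqref{eq:thin1} for some $\eta>0$.

\emph{The cosets.} We may assume that $q$ is large. Put $K=\lfloor(\log q)/8\rfloor$,
and cut $\mathcal J$ into blocks of between $K$ and $2K$ consecutive indices. Let
$g_I(\alpha)$ be the mean of $e(U_j\alpha)$ over a block $I$, and let $i$ be the first
index of $I$.

Since $U_i$ and $U_{i+1}$ are coprime, the lattice $\Z\cdot(U_i,U_{i+1})+q\Z^2$ has
covolume $q$. By Minkowski's theorem it contains a nonzero vector $(G_0,G_1)$ with
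$|G_0|,|G_1|\le\sqrt q$. Continue the sequence by $G_{j+2}=G_{j+1}+G_j$. Then
$|G_j|\le2^j\sqrt q$, and $G_j\equiv tU_{i+j}\pmod q$ for a fixed integer $t$. Let
$1\le k\le K$. A congruence modulo $q$ between two sums of $k$ terms of the block
implies the same congruence for the $G_j$. The latter is an equality, because
$2k\,2^{2K}\sqrt q<q$. Orthogonality therefore gives
\[
 \frac1q\sum_{a\bmod q}|g_I(a/q+\beta)|^{2k}
 \le\int_\T\Bigl|\frac1{|I|}\sum_{0\le j<|I|}e(G_jx)\Bigr|^{2k}\dd x.
\]
We have $G_j=c\phi^j+c'\psi^j$ with $cc'\ne0$. After removing $O(1)$ terms, the
$|G_j|$ thus form a decreasing run and an increasing run, in each of which
neighbouring terms differ by a factor of at least $3/2$. A sum of $n$ exponentials
along such a lacunary run has $L^{2k}$ norm $O(\sqrt{kn})$; see
\cite[Theorem 3.1]{Rudin}. So the integral is at most $(Ck/K)^k$, with $C\ge1$
absolute. By convexity, the same bound holds with $g$ in place of $g_I$.

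Take $k=\lfloor K/(8C)\rfloor$. Since $\lambda^2>1/4$, the proportion of residues $a$
with $a/q+\beta\in E$ is at most $2^{-k}$. This proves~\eqref{eq:thin2}.
\end{proof}

\subsection{A second moment on a thin set}
This subsection and the next prove Proposition~\ref{prop:small}. We may suppose that
$\eta\le1/6$. Define the height of $\alpha$ by
\[
 B(\alpha)=\min_{q\ge1}\max(q,N\|q\alpha\|),
\]
and let $q(\alpha)$ be the least $q$ attaining the minimum. By Dirichlet's theorem,
$B(\alpha)\le\sqrt N$. By minimality, the nearest fraction $a/q(\alpha)$ to $\alpha$
is reduced.

For powers of two $Q\le B\le\sqrt N$, put
\[
 \mathcal E=\mathcal E(Q,B)=\{\alpha\in E:Q\le q(\alpha)<2Q,\ B\le B(\alpha)<2B\}.
\]
Integrating~\eqref{eq:thin2} over $|\beta|\le2B/(QN)$, we find that, for each $q$,
\begin{equation}\label{eq:class}
 \meas\{\alpha\in\mathcal E:q(\alpha)=q\}\ll\frac{BQ^{-\eta}}N,
 \qquad\text{and hence}\qquad\meas\mathcal E\ll\frac{B^2Q^{-\eta}}N.
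\end{equation}

\begin{lemma}\label{lem:lattice}
Let $N^{1/3}\le M\le N^{1/2}$, and put
\[
 \nu(\alpha,\alpha')=\#\{(m,m')\in\Z^2:|m|,|m'|\le M,\ \|m\alpha-m'\alpha'\|\le M/N\}.
\]
Uniformly for $\alpha\in\mathcal E$,
\[
 \int_{\mathcal E}\nu(\alpha,\alpha')\dd\alpha'\ll\frac{M^2}N\,Q^{-3\eta/4}\LL.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:small}, assuming Lemma~\ref{lem:lattice}]
Let $A$ be a constant that is large in terms of $\eta$.

\emph{Small denominators.} Let $q\le\LL^A$, $(a,q)=1$ and $H=\sqrt N/2$. Gallagher's
lemma~\cite[Lemma 1]{Ga70} gives
\[
 \int_{|\beta|\le N^{-1/2}}|S(a/q+\beta)|^2\dd\beta\ll\frac1{H^2}\int_\R|D(x)|^2\dd x,
 \qquad D(x)=\sum_{x<n\le x+H}\Delta(n)e(an/q).
\]
By~\eqref{eq:sharp}, $D(x)\ll H\LL^3$. For $0\le x\le N-H$, the same formula shows that
\[
 \sum_{x<n\le x+H}\Lambda^\sharp(n)e(an/q)=H\frac{\mu(q)}{\varphi(q)}+O(qY\LL^2),
\]
since the mean of the summand is $\mu(q)/\varphi(q)$. By Lemma~\ref{lem:short}, the
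sum with $\Lambda$ has the same main term on average over $x$. Treating
$x\le N^{0.9}$ and $x>N-H$ trivially, we get $\int|D|\ll HN\LL^{-A'}$ for every fixed
$A'$. There are at most $\LL^{2A}$ fractions $a/q$, so the points with
$q(\alpha)\le\LL^A$ contribute $o(N)$.

There are $O(\LL^2)$ sets $\mathcal E(Q,B)$, and only those with $Q>\LL^A/2$ remain.
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
 \int_{\mathcal E}|S|^2\dd\alpha\ll NQ^{-\eta/4}\LL^{O(1)},
\end{equation}
where the exponent of $\LL$ is absolute. Apply Vaughan's
identity~\cite[Proposition 13.4]{IK} with both parameters equal to $N^{1/3}$, and use
\eqref{eq:sharp} to include $\Lambda^\sharp$ among the linear sums. This writes $S$ as
a linear part
\[
 S_1(\alpha)\ll N^{1/3}\LL^2+\LL^2\sum_{d\le N^{2/3}}\min(N/d,\|d\alpha\|^{-1})
\]
plus $O(\LL)$ bilinear sums
\[
 T(\alpha)=\sum_{M<m\le2M}\ \sum_{n\le N/m}a_mb_ne(mn\alpha),\qquad
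 |a_m|\le\LL\tau(m),\quad|b_n|\le\LL\tau(n).
\]
Both bilinear variables exceed $N^{1/3}$. On exchanging their roles where $m>\sqrt N$,
we may assume that $N^{1/3}\le M\le N^{1/2}$.

\emph{The linear part.} For $\alpha\in\mathcal E$, choose a reduced fraction $b/r$ with
$r\le2N/B$ and $|r\alpha-b|\le B/(2N)$. Since $B(\alpha)\ge B$, we have $r\ge B$. The
sum over $d$ is $O((N/r+N^{2/3}+r)\LL)$ by~\cite[Lemma 2.2]{Vaughan}. Thus
$S_1\ll(N/B+N^{2/3})\LL^3$, and~\eqref{eq:thin1} and~\eqref{eq:class} give
\[
 \int_{\mathcal E}|S_1|^2\dd\alpha\ll(NQ^{-\eta}+N^{5/6})\LL^6.
\]

\emph{The bilinear sums.} By Parseval's identity, the terms of $T$ with
$\tau(m)>Q^{\eta/4}$ have mean square at most
$Q^{-\eta/2}\LL^4\sum_{k\le N}\tau(k)^8\ll NQ^{-\eta/2}\LL^{O(1)}$. We may therefore
suppose that $|a_m|\le\LL Q^{\eta/4}$. Choose $c\in L^2(\mathcal E)$ of norm one with
$\int_{\mathcal E}|T|^2=|\int_{\mathcal E}cT|^2$. Apply Cauchy's inequality in $n$,
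expand the square, and sum the geometric series in $n$. This gives
\[
 \int_{\mathcal E}|T|^2\dd\alpha\ll\frac NMQ^{\eta/2}\LL^{O(1)}
 \int_{\mathcal E}\int_{\mathcal E}|c(\alpha)c(\alpha')|\,Z(\alpha,\alpha')\dd\alpha\dd\alpha',
\]
where
\[
 Z(\alpha,\alpha')=\sum_{M<m,m'\le2M}\min\Bigl(\frac NM,\frac1{\|m\alpha-m'\alpha'\|}\Bigr).
\]
The kernel $Z$ is symmetric, so the double integral is at most
$\sup_{\alpha\in\mathcal E}\int_{\mathcal E}Z\dd\alpha'$. An arc of length $M/N$
contains $m\alpha-m'\alpha'$ for at most $\nu(\alpha,\alpha')$ of the pairs $(m,m')$,
as one sees by subtracting one such pair from the others. Hence $Z\ll(N/M)\LL\nu$.
Lemma~\ref{lem:lattice} now gives the bound $NQ^{-\eta/4}\LL^{O(1)}$, and
\eqref{eq:goal} follows.
\end{proof}

\subsection{Counting the lattice points}
If a symmetric box $\mathcal B\subset\R^d$ contains $d$ independent points of a
lattice $\Gamma$, then
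\begin{equation}\label{eq:count}
 |\Gamma\cap\mathcal B|\le(d+1)^d\operatorname{vol}(\mathcal B)/\operatorname{covol}(\Gamma).
\end{equation}
Indeed, the parallelepiped spanned by those points contains a fundamental domain of
$\Gamma$. Its translates by $\Gamma\cap\mathcal B$ are disjoint subsets of
$(d+1)\mathcal B$.

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
We have $\nu=|\Gamma\cap\mathcal B|$, where
\[
 \Gamma=\{(m,m',m\alpha-m'\alpha'-j):m,m',j\in\Z\},\qquad
 \mathcal B=[-M,M]^2\times[-M/N,M/N].
\]
Let $C$ be a large absolute constant. By~\eqref{eq:thin1}, the points $\alpha'$ with
$\nu\le CM^2/\sqrt N$ contribute $O(M^2N^{-1-\eta})$, which is acceptable. So assume
that
\begin{equation}\label{eq:many}
 \nu>CM^2/\sqrt N.
\end{equation}
In particular $\nu>1$. If $\Gamma\cap\mathcal B$ spanned $\R^3$, then~\eqref{eq:count}
would give $\nu\ll M^3/N\le M^2/\sqrt N$. So it spans a line or a plane.

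\emph{A line.} The points are the multiples $k\mathbf v$, $|k|\le(\nu-1)/2$, of one
vector $\mathbf v$. Hence there is a power of two $H\asymp M/\nu$, with
$1\le H\le2M$, and there are integers $r,s$, not both zero, such that
\[
 |r|,|s|\le H,\qquad\|r\alpha-s\alpha'\|\le H/N.
\]
For given $H$, the points $\alpha'$ that admit a solution with $s\ne0$ have measure
$O(H^3/N)$. Since $M\ge N^{1/3}$, their contribution is
\[
 \ll\frac MH\Bigl(\frac{H^3}N\Bigr)^{1/3}(\meas E)^{2/3}
 \ll MN^{-2/3-2\eta/3}\le\frac{M^2}NN^{-2\eta/3}.
\]
If $s=0$, then $H\ge B(\alpha)\ge B$. By~\eqref{eq:class}, this case contributes
\[
 \ll\frac MB\Bigl(\frac{B^2}N\Bigr)^{1/2}(\meas E)^{1/2}
 \ll MN^{-3/4}\le\frac{M^2}NN^{-1/12}.
\]
Both bounds suffice, because $Q\le\sqrt N$ and $H$ takes $O(\LL)$ values.

\emph{A plane.} Take a basis for the points of $\Gamma$ in this plane. Up to sign, its
three $2\times2$ minors are $k$, $k\alpha-b$ and $k\alpha'-b'$, for some integers
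$k\ge0$, $b$ and $b'$. For each nonzero minor, apply~\eqref{eq:count} to the projection
onto the corresponding coordinate plane. This gives
\[
 B^*:=\max(k,N|k\alpha-b|,N|k\alpha'-b'|)\ll M^2/\nu.
\]
By~\eqref{eq:many}, $B^*<\sqrt N/2$. As the minors do not all vanish, this forces
$k\ge1$. Let $a/q$ be the nearest fraction to $\alpha$ with $q=q(\alpha)$. Then
\[
 |qb-ka|\le q|k\alpha-b|+k|q\alpha-a|\le2B^*B(\alpha)/N<1.
\]
Thus $b/k=a/q$, so $q\mid k$ and $B^*\ge(k/q)B$. In the same way, $q'=q(\alpha')$
divides $k$. Therefore $k/q\ge q'/(q,q')$, and
\[
 \nu\ll\frac{M^2(q,q')}{QB}.
\]
By~\eqref{eq:class}, the contribution of this case is
\[
 \ll\sum_{q'<2Q}\frac{M^2(q,q')}{QB}\cdot\frac{BQ^{-\eta}}N
 \ll\frac{M^2}NQ^{-\eta}\tau(q)\ll\frac{M^2}NQ^{-3\eta/4}.\qedhere
\]
\end{proof}

\section{Conclusion}
Two primes and five recurrence terms represent all large integers, however the five
terms are divided between the Fibonacci and Lucas sequences. The proof needs a
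large-deviation bound for only one sequence at a time, and it does not separate even
from odd targets.

Because the weight has positive terms with fewer than five summands, it does not
yield the lower bound $N(\log N)^3$ for the number of representations given
in~\cite[Corollary 1.3]{SX}. We obtain no explicit value of $N_0$.

\appendix
\section{The finite certificate}\label{app:cert}
The function $v$ satisfies $v(-a,-b)=v(a,b)$. The table gives its values for $b\ge0$.
The filled cells are exactly the points of $\mathcal S$ in this half-plane.
\begin{center}\small
\begin{tabular}{c|rrrrrrrrrrr}
\toprule
$b\backslash a$&$-6$&$-5$&$-4$&$-3$&$-2$&$-1$&$0$&$1$&$2$&$3$&$4$\\\midrule
0&&&1&1&80&1670&10000&1670&80&1&1\\
1&1&1&20&580&5530&4320&290&7&1&1&\\
2&4&170&2800&6400&960&34&1&1&&&\\
3&&6900&2300&140&3&1&&&&&\\
4&&430&12&1&1&&&&&&\\
5&&&1&&&&&&&&\\\bottomrule
\end{tabular}
\end{center}
The left side of~\eqref{eq:cert} combines seven consecutive entries of row $a+b$,
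centred on column $b$. If $a+b<0$, use row $-a-b$ and column $-b$ instead. At
$(a,b)=(-1,1)$, for example, the inequality is
\[
 1670\,\omega_0+(10000+80)\,\omega_1+(1670+1)\,\omega_2+(80+1)\,\omega_3
 <5229<1.212\cdot4320.
\]
The next table gives an upper bound for the left side at every point with $v>1$, up to
symmetry. Each entry is less than $1.212$ times the corresponding value of $v$.
\begin{center}\small
\begin{tabular}{c|rrrrrrrrr}
\toprule
$b\backslash a$&$-6$&$-5$&$-4$&$-3$&$-2$&$-1$&$0$&$1$&$2$\\\midrule
0&&&&&&&12116&2022&94\\
1&&&21&692&6696&5229&351&8.1&\\
2&4.3&202&3310&7713&1152&41&&&\\
3&&8292&2679&164&3.3&&&&\\
4&&515&14.1&&&&&&\\\bottomrule
\end{tabular}
\end{center}
At the points with $v=1$, the left side is at most
$\omega_1+3\omega_2+140\,\omega_3<1.2$.

\end{document}
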